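\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}

\def\Rnp{\mathbb{R}^N_+}
\def\Rn{\mathbb{R}^N}
\def\D{\mathcal{D}}
\def\e{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Curvature and the best Hardy-Sobolev constant]{A short proof of the mean
curvature criterion for the Hardy-Sobolev inequality with full boundary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A23 (Primary), 35J75, 35J91 (Secondary).}
\keywords{Hardy-Sobolev inequality, distance function, best constant, mean curvature.}

\begin{document}

\begin{abstract}
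We study the best constant of the Hardy-Sobolev inequality weighted by the distance to
the boundary. Sun and Wang proved that one boundary point of negative mean curvature
forces this constant below that of the half-space, so that it is attained on bounded
$C^1$ domains. We give a short proof, in which the sign of the curvature term is read off
from the unit ball. It needs no Fermi coordinates, no Pohozaev identity, and no symmetry,
uniqueness or pointwise estimate for the half-space extremal. The same tools give their
theorem on non-umbilic points of zero mean curvature, by hand and for $N\geq9$ instead of
$N\geq18$, and their non-attainability theorem near balls, without blow-up analysis.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of main results}
Let $\Omega\subsetneq\Rn$, $N\geq2$, be a domain and let $\delta(x)=\dist(x,\partial\Omega)$.
Hardy's inequality
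\begin{align}\label{Hardy}
\int_\Omega\frac{u^2}{\delta^2}\leq C\int_\Omega|\nabla u|^2,
\quad\forall\,u\in C_0^\infty(\Omega),
\end{align}
holds on every bounded Lipschitz domain \cite{OK}, and with $C=4$ on every convex domain
\cite{MMP}. Combined with the Sobolev inequality, it yields a family of Hardy-Sobolev
inequalities. Their best constants are
\begin{align*}
\mu_p(\Omega)=\inf_{u\in C_0^\infty(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla u|^2}{\|u\|^2},
\qquad\text{where }\ \|u\|=\left(\int_\Omega\frac{|u|^p}{\delta^s}\right)^{1/p}.
\end{align*}
We always assume that
\begin{align}\label{assum}
\begin{cases}
0<s<2,\quad p=\frac{2(N-s)}{N-2},&\text{if }N\geq3,\\
s=2,\quad 2<p<\infty,&\text{if }N=2.
\end{cases}
\end{align}
In both cases $p>2$ and $p(N-2)/2=N-s$. We write $\mu=\mu_p(\Rnp)$, where
$\Rnp=\{(x',x_N):x_N>0\}$.

For the weight $|x|^{-s}$ with $0\in\partial\Omega$, the effect of the curvature at $0$ on
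the best constant was found by Ghoussoub and Kang \cite{GK} and by Ghoussoub and Robert
\cite{GR}. For the weight $\delta^{-s}$, the basic facts are due to Wang and Zhu
\cite[Theorem 1.2 and Proposition 1.4]{WZ}. They build on \cite{DSWZ}, and they credit
part (2) below for $N\geq3$ to earlier work of Chen and Li.

\begin{thmA}
Assume \eqref{assum}.
\begin{enumerate}
\item The constant $\mu$ is positive and is attained.
\item On a bounded $C^1$ domain, the inequality $\mu_p(\Omega)<\mu$ implies that
$\mu_p(\Omega)$ is attained in $H_0^1(\Omega)$.
\item For $p=2+2/N$, the function $x_N|x+e_N|^{-N}$ attains $\mu$.
\end{enumerate}
\end{thmA}

Parts (1) and (2) are standard compactness statements, and we recall their proofs in the
appendix. Part (3) enters only in Theorem \ref{thm:H=0}. The problem left by Theorem A is
to decide when $\mu_p(\Omega)<\mu$. Let $H$ be the sum of the principal curvatures of
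$\partial\Omega$, signed so that $H>0$ for balls. Our purpose is to give a short proof of
the main theorem of Sun and Wang \cite{SW}.

\begin{theorem}\label{thm:H<0}
Let $N\geq2$ and assume \eqref{assum}. If $\Omega\subset\Rn$ has a boundary point near
which $\partial\Omega$ is $C^2$ and at which $H<0$, then $\mu_p(\Omega)<\mu$. In
particular, $\mu_p(\Omega)$ is attained when such an $\Omega$ is bounded and of class $C^1$.
\end{theorem}

The proof in \cite{SW} starts from the classification of the half-space extremals and
derives pointwise bounds for them. It expands the numerator and the denominator of the
quotient in Fermi coordinates, following Escobar \cite{E}, and then finds the sign of the
first order term from a Pohozaev type identity.

We take any extremal and shear it vertically onto the region above the graph of
$\partial\Omega$. The shear preserves volume, and $\delta$ is at most the vertical distance
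to the graph, so the denominator needs no expansion. The first order change of the energy
is a linear function of the principal curvatures. To find its sign, we apply the same shear
to the unit ball, where the sharp inequality is already known with a strictly larger
weight. The only property of the extremal that we have to prove is a finite first moment
(Lemma \ref{lem:moment}).

Two further theorems of \cite{SW} follow from the same tools. The first is proved there for
$N\geq18$, with the help of computer algebra.

\begin{theorem}\label{thm:H=0}
Let $N\geq9$ and $p=2+2/N$. If $\Omega\subset\Rn$ has a non-umbilic boundary point near
which $\partial\Omega$ is $C^3$ and at which $H=0$, then both conclusions of
Theorem \ref{thm:H<0} hold.
\end{theorem}

The second is proved in \cite{SW} by blow-up analysis and the non-degeneracy of the
extremal. Here Lemma \ref{lem:moment} takes the place of both.

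\begin{theorem}\label{thm:ball}
Let $N\geq2$, assume \eqref{assum}, and let $B$ be the unit ball. There is
$\eta=\eta(N,p)>0$ with the following property. If $F:\overline B\to\overline\Omega$ is a
$C^2$ diffeomorphism with $\|F-\mathrm{id}\|_{C^2}\leq\eta$, then $\mu_p(\Omega)=\mu$ and
this constant is not attained.
\end{theorem}

\subsection{Discussion}
Several ingredients are borrowed. Writing the boundary as a graph in order to build test
functions is classical; see \cite{GK,GR} and, for a Hardy-Morrey inequality with negative
mean curvature, \cite{HLL}. The conformal inequality \eqref{ball} is the known reason why
$\mu_p(B)=\mu$ \cite{WZ,SW}. Lemma \ref{lem:moment} is a weighted energy estimate in the
manner of Agmon \cite{A}, and Lemma \ref{lem:cube} is a form of the vanishing lemma of
Lions \cite{L}. The idea of a trace-free quadratic correction in Section \ref{sec:H=0} is
taken from \cite{SW}, where it is credited to Marques \cite{M}; we add one parameter to it.
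Our contribution is the use of the ball to fix the sign, and the observation that a first
moment bound suffices for Theorems \ref{thm:H<0} and \ref{thm:ball}.

We do not revisit the results of \cite{SW} on convex planar domains, nor their stability
theorem for general strictly mean convex domains. Their conjecture that $\mu_p(\Omega)$ is
never attained on a bounded convex domain is not settled here.

\subsection{Structure of this paper}
Section \ref{sec:pre} contains two elementary inequalities and the moment bound.
Section \ref{sec:H<0} completes the proof of Theorem \ref{thm:H<0}.
Sections \ref{sec:H=0} and \ref{sec:ball} treat Theorems \ref{thm:H=0} and \ref{thm:ball}.
The appendix recalls the proof of Theorem A(1) and (2).

\section{Preliminary}\label{sec:pre}

Let $B$ be the unit ball and put $\rho(y)=(1-|y|^2)/2$. The inversion
$T(x)=2(x+e_N)|x+e_N|^{-2}-e_N$ maps $\Rnp$ onto $B$. Its conformal factor is
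$J=2|x+e_N|^{-2}$, and $\rho\circ T=Jx_N$. The Kelvin transform
$v\mapsto J^{(N-2)/2}v\circ T$ preserves the Dirichlet integral, and $p(N-2)/2=N-s$. Hence
\begin{align}\label{ball}
\int_B|\nabla v|^2\geq\mu\left(\int_B\frac{|v|^p}{\rho^s}\right)^{2/p},
\quad\forall\,v\in H_0^1(B).
\end{align}

In the rest of this section $\Omega$ is convex, possibly a half-space, and
$0\in\partial\Omega$. Let $\D(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the
Dirichlet norm. We have
\begin{align}\label{point}
\int_\Omega\frac{\phi^2}{|x|^2}\leq\int_\Omega|\nabla\phi|^2,\quad\forall\,\phi\in\D(\Omega).
\end{align}
Indeed, $\Omega\subset\Rnp$ after a rotation, and it suffices to apply Wirtinger's
inequality $\int_0^\pi\phi^2d\theta\leq\int_0^\pi\phi_\theta^2\,d\theta$ in the polar angle
of the $(x_1,x_N)$-plane.

Suppose that $u\in\D(\Omega)$ attains $m=\mu_p(\Omega)$. We call $u$ \emph{normalized} if
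$u\geq0$ and $\|u\|=1$. Then $d\nu=\delta^{-s}u^p\,dx$ is a probability measure, and
$-\Delta u=m\delta^{-s}u^{p-1}$ weakly. Let $w$ be a bounded Lipschitz function with
$|\nabla w|\leq C/|x|$. By \eqref{point}, $wu$ and $w^2u$ belong to $\D(\Omega)$. Using the
definition of $m$, and testing the equation with $w^2u$, we get
\begin{align}\label{test}
m\|w\|_{L^p(\nu)}^2\leq\int_\Omega|\nabla(wu)|^2
=m\int w^2d\nu+\int_\Omega u^2|\nabla w|^2.
\end{align}

\begin{lemma}\label{lem:moment}
Let $u$ be a normalized minimizer, and let $R>0$ satisfy
$\nu(\{|x|>R\})^{1-2/p}\leq\frac12$. Then
\begin{align*}
\int_\Omega\left(|x||\nabla u|^2+\frac{u^2}{|x|}\right)+m\int|x|\,d\nu\leq18\,mR.
\end{align*}
\end{lemma}

\begin{proof}
For $L>R$, let $w=\min\{\max\{|x|,R\},L\}^{1/2}$ and $E=\int|\nabla(wu)|^2$. Since
$|\nabla w|\leq w/(2|x|)$, inequality \eqref{point} gives $\int u^2|\nabla w|^2\leq E/4$.
H\"older's inequality on $\{|x|>R\}$ and \eqref{test} give
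\begin{align*}
m\int w^2d\nu\leq mR+\frac m2\|w\|_{L^p(\nu)}^2\leq mR+\frac E2.
\end{align*}
Inserting these two bounds in the equality in \eqref{test}, we find $E\leq4mR$. Now
$\int w^2|\nabla u|^2\leq2E+2\int u^2|\nabla w|^2\leq\frac52E$. Also
$\int w^2u^2/|x|^2\leq E$ by \eqref{point}, and $m\int w^2d\nu\leq E$ by \eqref{test}.
Add these three inequalities and let $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:H<0}}\label{sec:H<0}

Let $f$ be a $C^2$ function near $0\in\mathbb{R}^{N-1}$ with $f(0)=0$, $\nabla f(0)=0$ and
$D^2f(0)=\operatorname{diag}(\kappa_1,\dots,\kappa_{N-1})$. Suppose that, near the origin,
$\Omega$ is the region above the graph of $f$. Then $H=\sum\kappa_i$ at the origin. Fix a
small $r_0>0$ and a function $\chi\in C_0^\infty(B_{2r_0})$ with $0\leq\chi\leq1$ and
$\chi=1$ on $B_{r_0}$. Define
\begin{align*}
\Phi_\e(x)=\big(\e x',\,f(\e x')+\e x_N\big).
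\end{align*}
This map sends $B_{2r_0/\e}^+$ into $\Omega$ and has Jacobian $\e^N$. Given
$W\in H_0^1(B_{2r_0/\e}^+)$, define $u_\e\in H_0^1(\Omega)$ by
$u_\e\circ\Phi_\e=\e^{1-N/2}W$, extended by zero. For any weight $d>0$, a change of
variables gives
\begin{align}
\int_\Omega|\nabla u_\e|^2&=\int_{\Rnp}\Big[|\nabla W|^2
-2\,\partial_NW\,\nabla'W\cdot\nabla f(\e x')+(\partial_NW)^2|\nabla f(\e x')|^2\Big],
\label{num}\\
\int_\Omega\frac{|u_\e|^p}{d^s}&=\int_{\Rnp}\frac{|W|^p}{(\e^{-1}d\circ\Phi_\e)^s}.
\label{den}
\end{align}

In this section we take $W=\chi(\e x)U(x)$, where $U$ is any normalized minimizer of $\mu$.
Let $d\nu=x_N^{-s}U^p\,dx$. By Lemma \ref{lem:moment}, the numbers
\begin{align*}
a_i=-2\int_{\Rnp}x_i\,\partial_iU\,\partial_NU,\qquad1\leq i\leq N-1,
\end{align*}
are finite. They do not depend on $f$.

\begin{lemma}\label{lem:exp}
As $\e\to0$,
\begin{align*}
\int_\Omega|\nabla u_\e|^2=\mu+\e\sum_i\kappa_ia_i+o(\e),
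\qquad\int_{\Rnp}\frac{W^p}{x_N^s}=1+o(\e).
\end{align*}
\end{lemma}

\begin{proof}
We have $|\nabla W|\leq G:=|\nabla U|+CU/|x|$, with $C$ independent of $\e$. By
Lemma \ref{lem:moment}, $\int|x|G^2$ and $\int|x|\,d\nu$ are finite. Since $W=U$ for
$|x|\leq r_0/\e$,
\begin{align*}
\left|\int|\nabla W|^2-\mu\right|+\left|\int\frac{W^p}{x_N^s}-1\right|
\leq\frac{\e}{r_0}\int_{|x|>r_0/\e}|x|\,(G^2dx+d\nu)=o(\e).
\end{align*}
On the support of $W$ we have $|\nabla f(\e x')|\leq C\e|x|\leq C$. So the last two terms in
the integrand of \eqref{num}, divided by $\e$, are bounded by $C|x|G^2$. They converge
pointwise to $-2\sum\kappa_ix_i\partial_iU\partial_NU$ and to $0$, respectively. Dominated
convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:sign}
We have $\sum_ia_i>0$.
\end{lemma}

\begin{proof}
Apply the construction to the unit ball centered at $e_N$. Here $f(y')=1-\sqrt{1-|y'|^2}$
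and every $\kappa_i$ equals $1$. At the point $y=(y',f(y')+t)$, the weight in \eqref{ball} is
\begin{align*}
\rho=\tfrac12(1-|y-e_N|^2)=t\sqrt{1-|y'|^2}-\tfrac12t^2\leq t\,(1-t/2).
\end{align*}
Thus $(\e^{-1}\rho\circ\Phi_\e)^{-s}\geq x_N^{-s}(1+s\e x_N/2)$. By \eqref{ball},
\eqref{den} and Lemma \ref{lem:exp},
\begin{align*}
\mu+\e\sum_ia_i+o(\e)\geq\mu\left(1+\frac{s\e}2\int x_N\,d\nu+o(\e)\right)^{2/p}.
\end{align*}
Therefore $\sum_ia_i\geq\frac{s\mu}p\int x_N\,d\nu>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H<0}]
Choose coordinates as above at the given point, so that $H=\sum\kappa_i<0$. Permuting the
variables $x_1,\dots,x_{N-1}$ in $U$ gives another normalized minimizer and permutes the
$a_i$. The average of $\sum\kappa_ia_i$ over all permutations is $\frac H{N-1}\sum a_i$,
which is negative by Lemma \ref{lem:sign}. So we may assume that $\sum\kappa_ia_i<0$.

The point $(\e x',f(\e x'))$ lies on $\partial\Omega$, so $\delta(\Phi_\e(x))\leq\e x_N$.
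By \eqref{den} and Lemma \ref{lem:exp}, $\|u_\e\|^p\geq1+o(\e)$, and
\begin{align}\label{final}
\mu_p(\Omega)\leq\frac{\int_\Omega|\nabla u_\e|^2}{\|u_\e\|^2}
\leq\mu+\e\sum_i\kappa_ia_i+o(\e).
\end{align}
The right-hand side is less than $\mu$ for small $\e$. The statement on attainability
follows from Theorem A(2).
\end{proof}

\begin{remark}\label{rmk:leq}
Inequality \eqref{final} holds whatever the sign of $H$. Hence $\mu_p(\Omega)\leq\mu$ for
every $C^2$ domain.
\end{remark}

\section{Proof of Theorem \ref{thm:H=0}}\label{sec:H=0}

Now $p=2+2/N$ and $s=1+2/N$. Write $t=x_N$, $\tau=1+t$ and $D=|x'|^2+\tau^2$. We use the
extremal $U=tD^{-N/2}$ of Theorem A(3). It satisfies $-\Delta U=2Nt^{-s}U^{p-1}$, so
\begin{align*}
t^{-s}U^p=tD^{-N-1},\qquad E_0:=\int|\nabla U|^2=2N\int t^{-s}U^p.
\end{align*}
By hypothesis, $q=\frac12\sum\kappa_ix_i^2$ is harmonic and $|h|^2:=\sum\kappa_i^2>0$.
Moreover $\nabla f=\nabla q+\nabla q_3+o(|x'|^2)$, where $q_3$ is a homogeneous cubic. The
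function $Y=qD^{-N/2-1}$ is harmonic, being the Kelvin transform of $q$ about $-e_N$. In
\eqref{num} and \eqref{den} we take
\begin{align*}
W=\chi(\e x)(U+\e\psi),\qquad\psi=g(t)Y,\qquad g(t)=\alpha t+\beta t^2,
\end{align*}
where $\alpha$ and $\beta$ are constants chosen below.

\begin{lemma}\label{lem:second}
If $r_0$ is small, then $\mu_p(\Omega)\leq\mu\,(1+\e^2\Lambda/E_0+o(\e^2))$, where
\begin{align*}
\Lambda=\int_{\Rnp}\left[\Big(U_t^2-\frac{2Ns}p\,tD^{-N-1}\Big)|\nabla q|^2
+4\psi\,\nabla q\cdot\nabla'U_t+|\nabla\psi|^2-\frac{2(N+2)}{tD}\psi^2\right].
\end{align*}
\end{lemma}

\begin{proof}
We have $|\psi|\leq C(1+|x|)U$, so $\e|\psi|\leq U/2$ on the support of $W$ when $r_0$ and
$\e$ are small. We also have $|\nabla U|\leq C(1+|x|)^{-N}$ and
$U+|\nabla\psi|\leq C(1+|x|)^{1-N}$. Hence the cut-off contributes $O(\e^N)$ to the
integrals below, and the Taylor remainders contribute $o(\e^2)$ by dominated convergence.

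Expand \eqref{num}. The integrands of order $\e$ are products of $q$ with functions of
$(|x'|,t)$, so their integrals vanish. The term of order $\e^2$ containing $q_3$ is odd in
$x'$. Since $\Delta q=0$ and $\psi=0$ at $t=0$, integration by parts gives
$-2\int(U_t\nabla'\psi+\psi_t\nabla'U)\cdot\nabla q=4\int\psi\,\nabla q\cdot\nabla'U_t$.
Thus
\begin{align*}
\int_\Omega|\nabla u_\e|^2=E_0+\e^2\int\Big[|\nabla\psi|^2+4\psi\,\nabla q\cdot\nabla'U_t
+U_t^2|\nabla q|^2\Big]+o(\e^2).
\end{align*}
For the denominator, compare $y=(y',f(y')+t)$ with the boundary point lying over
$y'+t\nabla f(y')$. This gives $\delta(y)^2\leq t^2(1-|\nabla q(y')|^2+C|(y',t)|^3)$.
In \eqref{den} the term of order $\e$ vanishes as before, and we obtain
\begin{align*}
\|u_\e\|^p\geq\frac{E_0}{2N}+\e^2\int tD^{-N-1}
\left[\frac s2|\nabla q|^2+\frac{p(p-1)}2\frac{\psi^2}{U^2}\right]+o(\e^2).
\end{align*}
The lemma follows on forming the quotient, because $N(p-1)=N+2$.
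\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H=0}]
It suffices to make $\Lambda$ negative. Since $Y$ is harmonic and
$\nabla q\cdot\nabla'U=-2NtY$, integration by parts yields
\begin{align*}
\int|\nabla\psi|^2=\int g'^2Y^2,\qquad
4\int\psi\,\nabla q\cdot\nabla'U_t=4N\int(tg'-g)Y^2.
\end{align*}
Next we integrate in $x'$. Let $J_k=\int D^{-k}dx'$, a constant multiple of $\tau^{N-1-2k}$,
and write $J_N=\gamma\tau^{-N-1}$. Differentiation in $\tau$ gives $J_{N-1}=2\tau^2J_N$ and
$J_{N+1}=\frac{N+1}{2N}\tau^{-2}J_N$. Integration by parts in $x'$ gives
\begin{align*}
\int|\nabla q|^2D^{-k-1}dx'=\frac{|h|^2}{2k}J_k,\qquad
\int q^2D^{-k-2}dx'=\frac{|h|^2}{8k(k+1)}J_k.
\end{align*}
As $U_t=D^{-N/2}-Nt\tau D^{-N/2-1}$, we arrive at
\begin{align*}
\frac{\Lambda}{\gamma|h|^2}=\int_0^\infty\bigg[&\frac{\tau^2}{N-1}-t\tau+\frac N4t^2
-\frac{N+2}{2(N+1)}t\\
&+\frac{tg'-g}{2(N+1)}+\frac{g'^2}{8N(N+1)}-\frac{g^2}{8Nt\tau^2}\bigg]\frac{dt}{\tau^{N+1}}.
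\end{align*}
Now use $\int_0^\infty t^j\tau^{-n-1}dt=j!/[n(n-1)\cdots(n-j)]$, and let
$K=\gamma|h|^2/[(N+1)N(N-1)(N-2)]$. Grouping the first four terms, the fifth, and the last
two, we get
\begin{align*}
\frac\Lambda K=\frac{N+4}2+\beta
+\frac{(N-1)(N-2)\alpha^2+6(N-2)\alpha\beta+(N+14)\beta^2}{4N(N+2)}.
\end{align*}
The choice $\alpha=\frac{6N}{N+2}$, $\beta=-\frac{2N(N-1)}{N+2}$ gives
\begin{align*}
\frac\Lambda K=\frac{N+4}2-\frac{N(N-1)}{N+2}=-\frac{N^2-8N-8}{2(N+2)},
\end{align*}
which is negative for $N\geq9$.
\end{proof}

\begin{remark}
With $\alpha=0$, the best choice of $\beta$ gives $\Lambda<0$ exactly when
$N^2-14N-56>0$. This is the polynomial behind the condition $N\geq18$ in \cite{SW}.
\end{remark}

\section{Non-existence of minimizers for domains near balls}\label{sec:ball}

In this section $c$ and $C$ are positive constants depending only on $N$ and $p$. Recall
that $\Omega$ is a union of closed Whitney cubes $Q$ with disjoint interiors and
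$\diam Q\leq\dist(Q,\partial\Omega)\leq4\diam Q$ \cite[Chapter VI]{St}. The Sobolev
inequality on each cube, after scaling, gives
\begin{align}\label{whitney}
\sum_Q\left(\int_Q\frac{|u|^p}{\delta^s}\right)^{2/p}
\leq C\int_\Omega\left(|\nabla u|^2+\frac{u^2}{\delta^2}\right).
\end{align}

\begin{lemma}\label{lem:cube}
Let $\Omega$ be convex, and let $u\in\D(\Omega)$ satisfy $\|u\|=1$ and
$\int|\nabla u|^2\leq\mu+1$. Then $\int_Q\delta^{-s}|u|^p\geq c$ for some Whitney cube $Q$.
\end{lemma}

\begin{proof}
Put $b_Q=\int_Q\delta^{-s}|u|^p$. By \eqref{whitney} and \eqref{Hardy},
$1=\sum b_Q\leq(\sup b_Q)^{1-2/p}\sum b_Q^{2/p}\leq C(\sup b_Q)^{1-2/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
By Remark \ref{rmk:leq} we have $m:=\mu_p(\Omega)\leq\mu$. In view of Theorem A(2), it is
enough to show that $m$ is not attained. For small $\eta$, the domain $\Omega$ is convex
and $\delta\leq2$. Suppose that $u$ is a normalized minimizer, with measure $\nu$.

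\medskip
Step 1: There exist $P\in\partial\Omega$ and $\lambda\in(0,2]$ such that
\begin{align}\label{moments}
\int\delta\,d\nu\geq c\lambda,\qquad
\int_\Omega|x-P||\nabla u|^2+\int|x-P|\,d\nu\leq C\lambda.
\end{align}
Let $Q$ be the cube of Lemma \ref{lem:cube}. Let $P\in\partial\Omega$ be a point nearest to
$Q$, and let $\lambda=\dist(Q,P)$. The first inequality holds because $\delta\geq\lambda$
on $Q$. The function $w=\log_+(|x-P|/2\lambda)$ vanishes on $Q$, and
$|\nabla w|\leq1/|x-P|$. We apply \eqref{test} and \eqref{point} with origin $P$, together
with H\"older's inequality on $\Omega\setminus Q$, to get
\begin{align*}
\|w\|_{L^p(\nu)}^2\leq\int w^2d\nu+1\leq(1-c)^{1-2/p}\|w\|_{L^p(\nu)}^2+1.
\end{align*}
So $\|w\|_{L^p(\nu)}\leq C$. By Chebyshev's inequality, Lemma \ref{lem:moment} applies with
origin $P$ and $R=C\lambda$. This gives the second inequality in \eqref{moments}.

\medskip
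Step 2: We map $\Omega$ to the unit ball tangent to it at $P$. Move the origin to $P+n$,
where $n$ is the inner unit normal at $P$. This is a translation of size $O(\eta)$. By the
inverse function theorem, $\partial\Omega=\{r(\theta)\theta:|\theta|=1\}$ with
$\|r-1\|_{C^2}\leq C\eta$. Our choice of origin gives $|P|=1$, $r(P)=1$ and $\nabla r(P)=0$.
Also $|\theta-P|\leq2|x-P|$ for $\theta=x/|x|$. Hence the bi-Lipschitz map
$\Psi(x)=x/r(\theta)$ from $\Omega$ onto $B$ satisfies
\begin{align}\label{DPsi}
|D\Psi(x)-I|\leq C\eta|x-P|.
\end{align}

Let $d=1-|\Psi(x)|$. Then $\delta(x)\leq r(\theta)-|x|\leq2d$. On the other hand, let
$y\in\partial\Omega$ be nearest to $x$. The segment from $x$ to $y$ stays within distance
$2|x-P|$ of $P$, so $d\leq|\Psi(y)-\Psi(x)|\leq(1+C\eta|x-P|)\,\delta(x)$. Consequently
\begin{align}\label{rhoPsi}
\rho(\Psi(x))=d\,(1-d/2)\leq(1+C\eta|x-P|)\,\delta\,(1-\delta/4).
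\end{align}

\medskip
Step 3: Let $v=u\circ\Psi^{-1}\in H_0^1(B)$. By \eqref{moments}, \eqref{DPsi} and
\eqref{rhoPsi},
\begin{align*}
\int_B|\nabla v|^2&\leq\int_\Omega(1+C\eta|x-P|)|\nabla u|^2\leq\mu+C\eta\lambda,\\
\int_B\frac{v^p}{\rho^s}&\geq\int\Big(1+\frac s4\delta-C\eta|x-P|\Big)d\nu
\geq1+(c-C\eta)\lambda.
\end{align*}
Since $0<\lambda\leq2$, these bounds contradict \eqref{ball} once $\eta$ is smaller than a
constant depending only on $N$ and $p$.
\end{proof}

\appendix
\section{Existence of minimizers}

We recall the standard proof of Theorem A(1) and (2), which follows \cite{BN,BL,L}. From
the preceding sections it uses only \eqref{whitney}, Lemma \ref{lem:cube} and the change of
variables \eqref{num}, \eqref{den}.

Let $\Omega$ be $\Rnp$ or a bounded $C^1$ domain. Then $m=\mu_p(\Omega)>0$ by
\eqref{whitney} and \eqref{Hardy}. Take a minimizing sequence with $\|u_n\|=1$. Along a
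subsequence, $u_n\to u$ weakly in $\D(\Omega)$ and almost everywhere. Put $v_n=u_n-u$ and
$b=\|u\|^p$. The Brezis-Lieb lemma \cite{BL} gives $\|v_n\|^p\to1-b$. Suppose that, for
some $m'\geq m$,
\begin{align}\label{rest}
\int|\nabla v_n|^2\geq m'\|v_n\|^2+o(1).
\end{align}
Since $\int|\nabla u_n|^2=\int|\nabla u|^2+\int|\nabla v_n|^2+o(1)$, we obtain
$m\geq mb^{2/p}+m'(1-b)^{2/p}$. If $b>0$ or $m'>m$, this forces $b=1$, and then $u$ is a
minimizer.

(1) For $\Omega=\Rnp$, inequality \eqref{rest} holds with $m'=m$. By dilating each $u_n$ and
translating it in $x'$, we may assume from the start that the cubes given by
Lemma \ref{lem:cube} lie in one compact subset of $\Rnp$. Rellich's theorem then gives $b>0$.

(2) Let $\Omega$ be bounded with $m<\mu$, and fix $m'\in(m,\mu)$. Near each of its points,
$\partial\Omega$ is a graph with arbitrarily small Lipschitz constant $\ell$, and $\delta$
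is at least $(1+\ell^2)^{-1/2}$ times the vertical distance to this graph. By \eqref{num}
and \eqref{den}, every $v\in H_0^1(\Omega)$ supported close enough to that point satisfies
$\int|\nabla v|^2\geq m'\|v\|^2$. Choose finitely many smooth functions $\chi_j$ with
$\sum\chi_j^2=1$ on $\overline\Omega$, where $\chi_0\in C_0^\infty(\Omega)$ and the others
are supported in such neighborhoods. By Rellich's theorem, $v_n\to0$ in $L^2(\Omega)$ and
$\|\chi_0v_n\|\to0$. Therefore
\begin{align*}
\int|\nabla v_n|^2=\sum_j\int|\nabla(\chi_jv_n)|^2+o(1)
\geq m'\sum_j\|\chi_jv_n\|^2+o(1)\geq m'\|v_n\|^2+o(1),
\end{align*}
where the last step is the triangle inequality in $L^{p/2}(\delta^{-s}dx)$. This is
\eqref{rest} with $m'>m$.

\end{document}
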